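\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Universality of the Nonlinear Renewal Equation]{Universality of the Nonlinear Renewal Equation with inhibition; applications to Hawkes processes}
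\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time dynamics of the nonlinear renewal equation for a fixed increasing firing rate and a purely inhibitory memory kernel. The equation has a single equilibrium. For the usual firing rates, every solution converges when the local gain at this equilibrium is at most one. We prove that beyond this threshold there are universal kernels: one scalar equation then simulates every smooth flow on every closed manifold, to any precision, the flow being selected by the source term. Such kernels are generic in the $L^1$ closure of the kernels with a stable periodic solution. The main step is that an arbitrarily small change of the kernel turns any stable oscillation into a normally attracting manifold which carries a prescribed flow, up to a small $C^1$ error and a torus factor. This manifold can be made to attract the solution with empty history, and the associated Hawkes process follows it for exponentially long times.
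\end{abstract}
\maketitle

\section{Introduction and Motivations}

\subsection{The Nonlinear Renewal Equation and mean-field Hawkes processes}
The object of this paper is the Nonlinear Renewal Equation (NRE)
\begin{equation}\label{eq:NRE}
\lambda_t=\Phi\Big(\xi_t+\int_0^t h(t-s)\lambda_s\,\rmd s\Big),\qquad t\ge0,
\end{equation}
with firing rate $\Phi$, memory kernel $h$ and source term $\xi$. It describes a large homogeneous population of neurons. Indeed, if the counting processes $Z^{1,N},\dots,Z^{N,N}$ have the common intensity
\begin{equation}\label{eq:Hawkes}
\lambda_{N,t}=\Phi\Big(\xi_t+\frac1N\sum_{j=1}^N\int_0^{t-}h(t-s)\,\rmd Z^{j,N}_s\Big),
\end{equation}
then $\lambda_{N,t}\to\lambda_t$ as $N\to\infty$ \cite{DFH}. We focus on pure inhibition: $\Phi$ is increasing and $h\le0$. With $J=\|h\|_1$, the only possible limit of $\lambda_t$ is then the unique solution $\ell$ of $\ell=\Phi(-J\ell)$. Its \emph{local gain} is
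\[
\tau(J):=J\,\Phi'(-J\ell).
\]

\subsection{Criticality and oscillations}
Londen \cite{Londen} proved that bounded solutions converge when the kernel is nonnegative and nonincreasing and the equilibria are isolated. For kernels of arbitrary shape and sign, Duval and Lu\c con \cite[Th.~2.6 and 2.8]{DL} obtained local stability and rates of convergence under a condition which here reads $\tau(J)<1$. Periodic solutions are known for Erlang kernels \cite{DiLo}. For these kernels the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MPS} excludes any more complicated recurrent behavior. General kernels lead to the following problem, see \cite[Questions~1.2 and 1.7, \S1.5]{DL}.

\begin{question}\label{qu}
Is $\tau(J)=1$ the right notion of criticality in the presence of inhibition? When the equilibrium is unique, what can solutions do besides converging, and how does this depend on the source term?
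\end{question}

\subsection{Contributions of this paper}
\subsubsection{From convergence to universality}
For the usual firing rates, $\tau(J)\le1$ implies convergence for all kernels and all sources, by a classical argument. Our main result, Theorem~\ref{th:main}, is that $\tau(J)>1$ allows every finite-dimensional dynamics, for any smooth $\Phi$ with $\Phi'>0$. A single kernel simulates all smooth flows on all closed manifolds. In particular a homogeneous inhibitory population with monotone response can be chaotic (Proposition~\ref{prop:chaos}). Among kernels that are limits of stably oscillating ones, this is the generic situation (Theorem~\ref{th:generic}).

\subsubsection{Prescribed attractors near any stable oscillation}
These results rest on Theorem~\ref{th:real}, which holds for kernels of any sign. Given a stable periodic solution and a flow, we perturb the kernel slightly and obtain an attractor that carries this flow. The oscillation keeps its amplitude, and the flow is encoded in a slow modulation of its frequency. The construction controls the solution with $\xi\equiv0$, and therefore applies to the Hawkes process with empty history (Theorem~\ref{th:Hawkes}).

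The mechanism is the following. A weak tail of the kernel, tuned to the oscillation, acts on its neutral phase. We make this phase behave as a particle coupled to $d$ undamped resonators. This Hamiltonian system conserves the $d$ actions to all orders of perturbation theory. Weak losses and gains at selected combination frequencies then move the actions along a polynomial vector field that we can prescribe.

\subsubsection{Relation to earlier realization theorems}
Arbitrary dynamics have been embedded in competitive systems \cite{Smale}, parabolic equations \cite{Polacik}, and networks and reaction--diffusion systems \cite{Vakulenko}. For delay equations, jets and toroidal normal forms at an equilibrium are realized in \cite{FM,CL}. We borrow from this literature the use of successive invariant manifold reductions, and from \cite{BD} the idea of obtaining a single universal system by Baire's theorem. In those works one chooses the nonlinearity, spatially varying coefficients, or a large coupling matrix. Here the nonlinearity is an imposed monotone function of one variable, and only a scalar kernel of fixed sign may vary. The balance law \eqref{eq:MR} is a version of the Manley--Rowe relations \cite{MR}.

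\subsection{Perspectives}
Our perturbations are small in $L^1$ but decay slowly, and genericity refers to this topology. We do not know what happens under a shape constraint such as log-concavity of $|h|$. Flows are reproduced approximately and up to a torus factor. It would be interesting to know whether this factor can be removed.

\subsection{Organisation of the paper}
Section~\ref{sec:main} states the results and Section~\ref{sec:ex} gives examples. Section~\ref{sec:mod} treats the equations for the phase. Theorem~\ref{th:real} is proved in Section~\ref{sec:real}, and the other deterministic results in Section~\ref{sec:trans}. Appendix~\ref{app:Hawkes} deals with the particle system and Appendix~\ref{app:aux} collects the perturbation tools.

\section{Main results}\label{sec:main}

\subsection{Well-posedness and preliminary definitions}
The next assumption is in force throughout.

\begin{assumption}
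The function $\Phi:\R\to(0,\infty)$ is $C^\infty$ and $\Phi'>0$. Kernels are integrable. Source terms are continuous and tend to $0$, and are compared in the uniform norm.
\end{assumption}

If $h\le0$, then $0<\lambda\le\Phi(\|\xi\|_\infty)$. After truncating $\Phi$, \cite[Prop.~2.1]{DL} gives a unique global continuous solution. By Gr\"onwall's lemma it depends continuously on $\xi$, locally uniformly in time.

A kernel is \emph{Markovian} if $h(t)=c\cdot e^{tA}b$, where $b,c$ are real vectors and $A$ is a real Hurwitz matrix (all eigenvalues have negative real part). For the source $\xi_t=c\cdot e^{tA}u_0$ we then have $\lambda_t=\Phi(c\cdot u_t)$, where $u$ solves the \emph{state equation}
\begin{equation}\label{eq:state}
\dot u=Au+b\,\Phi(c\cdot u).
\end{equation}
The empty source corresponds to $u_0=0$. A \emph{stable cycle} is a nonconstant periodic orbit of \eqref{eq:state} whose nontrivial Floquet multipliers lie in the open unit disc.

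From now on $X$ denotes a smooth vector field on a closed Riemannian manifold $M$, and $\eta\in(0,1)$. We write $\|X\|_{C^1}=\sup|X|+\sup|\nabla X|$.

\begin{definition}\label{def:sim}
A kernel $h\le0$ \emph{simulates $X$ with precision $\eta$} if there are $v>0$, a Hurwitz matrix $A$, a vector $b$, a $C^1$ map $\Pi$ from a neighborhood of a compact set $\mathcal K$ to $M$, and a continuous family $(\xi^p,u^p)_{p\in M}$ of sources and vectors, with the following property. For each $p$, the filtered solution
\begin{equation}\label{eq:filter}
u^p_t=e^{tA}u^p+\int_0^te^{(t-s)A}b\,\lambda^{\xi^p}_s\,\rmd s
\end{equation}
stays in $\mathcal K$, and $p_t=\Pi(u^p_t)$ satisfies
\[
p_0=p,\qquad |v^{-1}\dot p_t-X(p_t)|\le\eta\quad\text{for all }t\ge0.
\]
The kernel is \emph{universal} if this holds for all $M$, $X$ and $\eta$.
\end{definition}

The filter \eqref{eq:filter} is linear and stable, so it creates no dynamics of its own. If $\lambda$ converges or is asymptotically periodic, the same is true of $p_t$.

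\subsection{The phase transition}
\begin{theorem}\label{th:main}
Let $J>0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\tau(J)\le1$ and that $(\Phi')^{-1/2}$ is strictly convex. Then $\lambda_t\to\ell$ for every $h\le0$ with $\|h\|_1=J$ and every source term.
\item Suppose that $\tau(J)>1$. Then there are universal kernels $h\le0$ with $\|h\|_1$ arbitrarily close to $J$.
\end{enumerate}
\end{theorem}

The convexity in (a) holds when $\Phi$ has negative Schwarzian derivative. Item (a) follows from the argument of Allwright and Singer \cite{Allwright,Singer}, and we include it to show that (b) is sharp. Item (b) is a consequence of a more precise statement. For $m\ge1$ and $\alpha>0$, let
\[
g_{m,\alpha}(t)=\frac{\alpha^mt^{m-1}e^{-\alpha t}}{(m-1)!}
\]
be the Erlang density.

\begin{theorem}\label{th:generic}
Let $\mathcal O$ be the closure in $L^1$ of the set of nonpositive Markovian kernels that have a stable cycle. The universal kernels contain a dense $G_\delta$ subset of $\mathcal O$. Moreover $-Jg_{m,\alpha}\in\mathcal O$ whenever
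\begin{equation}\label{eq:unstable}
m\ge3\qquad\text{and}\qquad\tau(J)\cos^m(\pi/m)>1.
\end{equation}
\end{theorem}

Condition \eqref{eq:unstable} is exactly the linear instability of $\ell$ for the Erlang kernel. Since $\cos^m(\pi/m)\to1$, Theorem~\ref{th:main}(b) follows. The next result shows that simulation has consequences which can be read on $\lambda$ itself.

\begin{proposition}\label{prop:chaos}
Call $h$ \emph{chaotic} if there are $c,\eps>0$ and a compact arc of source terms such that, for all large $T$, at least $e^{cT}$ of the corresponding solutions are pairwise $\eps$-separated in the uniform norm on $[0,T]$. Every universal kernel is chaotic. The chaotic kernels contain an $L^1$-open subset of $\{h\le0\}$ whose closure contains $\mathcal O$.
\end{proposition}

\subsection{Attractors near a stable oscillation}
A compact invariant $C^1$ submanifold $\cN$ of a flow is \emph{normally attracting} if, for some $a>\beta\ge0$, the linearized flow is $O(e^{-at})$ on the normal bundle for $t\ge0$ and $O(e^{\beta|t|})$ on $T\cN$ for $t\in\R$.

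\begin{definition}\label{def:real}
The equation $\dot u=f(u)$, started from $u_0$, \emph{realizes $X$ with precision $\eta$ and speed $v>0$} if the following holds. The orbit of $u_0$ converges to a normally attracting manifold $\cN$. There are a flat torus $\T$, possibly a point, and a $C^2$ map $\pi$ defined near $\cN$, which restricts to a diffeomorphism $\cN\to M\times\T$ and satisfies
\[
\big\|v^{-1}\pi_*(f|_{\cN})-(X,0)\big\|_{C^1}<\eta .
\]
We write $\Pi$ for the $M$-component of $\pi$.
\end{definition}

\begin{theorem}\label{th:real}
Let $h_0$ be a Markovian kernel of any sign. Suppose that the orbit of $u_0$ converges to a stable cycle, with intensity $\lambda^0$. For all $M$, $X$ and $\eta$ there is a Markovian kernel $h$, with $h<h_0$ and $\|h-h_0\|_1<\eta$, such that:
\begin{enumerate}[label=(\alph*)]
\item its state equation, started from a point $(u_0,0)$ which encodes the same source term, realizes $X$ with precision $\eta$;
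\item every solution on $\cN$ satisfies $|\lambda_t-\lambda^0_{t+s(t)}|<\eta$ for some function $s$ with $|s'|<\eta$;
\item the state equation also has a stable cycle.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:Erlang}
Under \eqref{eq:unstable}, $-Jg_{m,\alpha}$ is an $L^1$ limit of nonpositive Markovian kernels for which the orbit of $u_0=0$ converges to a stable cycle.
\end{proposition}

\begin{remark}
The torus $\T$ carries the phases of the oscillation and of its modulations. It may be very small in the flat metric, so these phases can turn quickly. The dynamics on $\cN$ is fully visible in the intensity, since $u_t=\int_0^\infty e^{sA}b\,\lambda_{t-s}\,\rmd s$ there. Finally, Theorem~\ref{th:real} does not assert that the orbit of $(u_0,0)$ accumulates on all of $\cN$.
\end{remark}

\subsection{Application: long-time dynamics of the Hawkes process}
Let $h<0$ be a Markovian kernel whose state equation, started from $0$, realizes $X$ with precision $\eta$ and speed $v$. By the last two results such kernels exist with $\|h\|_1$ arbitrarily close to any $J$ such that $\tau(J)>1$. Consider \eqref{eq:Hawkes} with $\xi\equiv0$, and set
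\[
u^N_t=\frac1N\sum_{j=1}^N\int_0^te^{(t-s)A}b\,\rmd Z^{j,N}_s .
\]
Let $X^s$ denote the flow of $X$.

\begin{theorem}\label{th:Hawkes}
For every small $\rho>0$ there are $T_0,c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$, we have for all $t\in[T_0,e^{cN}]$
\[
\dist(u^N_t,\cN)\le\rho,\qquad
\sup_{0\le s\le1}\dist\Big(\Pi(u^N_{t+s/v}),X^s\big(\Pi(u^N_t)\big)\Big)\le e^{\|X\|_{C^1}}\eta .
\]
\end{theorem}

\section{Particular cases and examples}\label{sec:ex}

\subsection{The exponential rate}
For $\Phi(x)=\mu e^x$ we have $\tau=J\ell$ and $\tau e^\tau=\mu J$. Every solution converges if $\mu\|h\|_1\le e$. There are universal kernels for a dense set of values of $\mu\|h\|_1$ in $(e,\infty)$.

\subsection{The sigmoid case}
For $\Phi(x)=(1+e^{-x-x_0})^{-1}$, the function $(\Phi')^{-1/2}=2\cosh((x+x_0)/2)$ is strictly convex. The gain $\tau=J\ell(1-\ell)$ increases from $0$ to $\infty$ with $J$. So one critical value of $J$ separates the two cases of Theorem~\ref{th:main}.

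\subsection{Uniform sensitivity}
Let $X$ be an Anosov field. The unstable cone field of $(X,0)$ persists when $\eta$ is below a constant that depends only on $X$. Every orbit on $\cN$ then has a positive Lyapunov exponent. Thus the solution with empty source can be attracted to a set on which all solutions are unstable, for a kernel arbitrarily close to an Erlang kernel.

\section{Proofs concerning the modulation systems}\label{sec:mod}

In this section and the next, $M$, $X$ and $\eta$ are fixed, ``realizes'' means with precision $\eta$, and
\[
\Gamma:=\|X\|_{C^1}+2 .
\]
In a realization with speed $v$, the tangential rate $\beta$ can be taken at most $(\Gamma-1)v$. We use the persistence property (P), the reduction property (R) and the trapping property (T) stated in Appendix~\ref{app:aux}.

A \emph{modulation system} consists of finitely many complex equations
\begin{equation}\label{eq:Y}
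\dot Y_l=(\mu_l-i\Omega)Y_l+1,
\end{equation}
with complex parameters $\mu_l,c_l$, closed by one of the relations
\[
\Omega=\re\sum_lc_lY_l\quad\text{(first order)},\qquad\qquad
\dot\Omega=\re\sum_lc_lY_l\quad\text{(second order)}.
\]
It is \emph{admissible} if, started from the origin, it realizes $X$ with a speed $v$ such that $\re\mu_l\le-\Gamma v$ for all $l$.

\begin{proposition}\label{prop:mod}
There is an admissible first order system which also has an exponentially stable equilibrium.
\end{proposition}

\subsection{A polynomial model}
For $\nu\in\mathbb Z^d$ put $|\nu|=\sum_j|\nu_j|$ and $r^{[\nu]}=\prod_jr_j^{|\nu_j|}$. Let $S_d$ be the set of nonzero $\nu$ of the form $-m$, or $e_j-m$ with $m_j=0$, where $m\in\mathbb Z_{\ge0}^d$.

\begin{lemma}\label{lem:poly}
There is $d$ such that, for every $r^0\in(0,\infty)^d$, some equation
\begin{equation}\label{eq:poly}
\dot r=-2\Gamma r-2\sum_{\nu\in S}t_\nu\,r^{[\nu]}\,\nu,\qquad S\subset S_d\text{ finite and nonempty},\quad t_\nu\in\R,
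\end{equation}
on $(0,\infty)^d$, started from $r^0$, realizes $X$ with speed $1$.
\end{lemma}

\begin{proof}
Embed $M$ in $(0,\infty)^{d'}$. Extend $X$ to a tubular neighborhood and subtract a large multiple of the radial normal field, so that $M$ is normally attracting. By polynomial approximation in $C^1$ and (P), some system $\dot p_i=p_iq_i(p)$ with polynomials $q_i$ realizes $X$ from a point of $M$. Let $d=2d'$ and consider
\[
\dot p_i=p_i\big(q_i(p')+L(p_i'-p_i)\big),\qquad
\dot p_i'=p_i'\big(q_i(p)+L(p_i-p_i')\big).
\]
The diagonal is invariant and carries the previous system. Along it, $p-p'$ has the linearization $-2L\operatorname{diag}(p)+O(1)$. So for large $L$ this system realizes $X$.

In the variables $r=(p,p')$ the field is a linear combination of the fields $r_j^2e_j$ and $r_jr^{[m]}e_j$ with $m_j=0$. This remains true after rescaling the coordinates, which moves the initial point to $r^0$, and after adding $2\Gamma r$. The first kind of field is obtained from $\nu=-2e_j$. The second is obtained by subtracting the terms $\nu=-m+e_j$ and $\nu=-m-e_j$.
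\end{proof}

\subsection{Second order systems}
\begin{lemma}\label{lem:second}
There is an admissible second order system.
\end{lemma}

\begin{proof}
Fix $\omega_1,\dots,\omega_d>0$ algebraically independent over $\mathbb Q$, and apply Lemma~\ref{lem:poly} with $r^0_j=\omega_j^{-2}$. Let $n=\max_S|\nu|$ and $q=4n+1$.

\medskip\noindent\textit{Step 1: the system.}
Let $\delta>0$ be small, write $\Omega=\delta V$, and consider
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot Y_j&=(i\omega_j-\Gamma\delta^q-i\Omega)Y_j+1,&&1\le j\le d,\\
\dot W_l&=(-l-i\Omega)W_l+1,&&1\le l\le l_0,\\
\dot V&=\sum_j\re Y_j+\delta^qF,&&F:=\re\sum_lC_lW_l .
\end{aligned}
\end{equation}
The $C_l$ are complex polynomials in $1/\delta$ of degree at most $2n$. They are chosen, with $l_0$, in Step 5. This is a second order system, polynomial in $\delta$. It suffices to show that it realizes $X$ with speed $\delta^q$.

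Put $z_j=Y_j-i/\omega_j$ and $P=V-\frac12|Y|^2$, and introduce $\phi$ by $\dot\phi=\Omega$. Then
\begin{equation}\label{eq:zP}
\dot\phi=\delta V,\qquad
\dot P=\delta^q(F+\Gamma|Y|^2),\qquad
\dot z_j=i\omega_jz_j-i\delta VY_j-\Gamma\delta^qY_j .
\end{equation}
Initially $P=0$ and $|z_j|^2=r^0_j$.

\medskip\noindent\textit{Step 2: the conservative part.}
Without the terms carrying the factor $\delta^q$, \eqref{eq:zP} reads $\dot\phi=\partial_PH$, $\dot P=-\partial_\phi H$, $\dot z=-2i\partial_{\bar z}H$, with
\[
H=-\tfrac12\sum_j\omega_j|z_j|^2+\tfrac\delta2\big(P+\tfrac12|Y|^2\big)^2 .
\]
This Hamiltonian is polynomial and independent of $\phi$, and the $\omega_j$ are rationally independent. Birkhoff normalization in powers of $\delta$ therefore gives symplectic coordinates $(\psi,P,\zeta)$, with $\zeta_j=\sqrt{r_j}\,e^{i\theta_j}$, in which
\[
H=\bar H_\delta(P,r)+O(\delta^{2q+2}),\qquad
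z=\zeta+O(\delta),\qquad\phi=\psi+\chi(P,\zeta;\delta),\quad\chi=O(\delta).
\]
The change of coordinates is a composition of time-one maps of Hamiltonians $\delta^kH_k(P,z,\bar z)$ with $H_k$ polynomial. Its Taylor coefficients in $\delta$ are thus polynomials in $(P,\zeta,\bar\zeta)$. The expansions below are identities between such Taylor coefficients, so each order involves finitely many Fourier modes in $\theta$.

Let $D$ be the Hamiltonian field of $\bar H_\delta$. It preserves $P$ and $r$, and it multiplies $e^{i(\psi+\nu\cdot\theta)}$ by $i\Omega_\nu$, where
\begin{equation}\label{eq:freq}
\Omega_\nu=\nu\cdot\omega+O(\delta),\qquad
\Omega_0=\delta\Big(P+\tfrac12\sum_j(r_j+\omega_j^{-2})\Big)+O(\delta^2).
\end{equation}

\medskip\noindent\textit{Step 3: the combination frequencies are present.}
Write $U=e^{i\chi}=\sum_\nu U_\nu e^{i\nu\cdot\theta}$. We claim that, modulo $\delta^{2q+2}$,
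\begin{equation}\label{eq:side}
U_\nu=O(\delta^{|\nu|})\ \text{ for all }\nu,\qquad
|U_\nu|^2=\kappa_\nu\,\delta^{2|\nu|}r^{[\nu]}+O(\delta^{2|\nu|+1})\ \text{ with }\kappa_\nu>0\text{ for }\nu\in S .
\end{equation}
Let $y_j=UY_j$. Modulo $\delta^{2q+2}$, the conservative equations give
\begin{equation}\label{eq:cons}
D^2\chi=\delta\,\re\Big(\bar U\sum_jy_j\Big),\qquad
i(\Omega_\nu-\omega_j)\,y_{j,\nu}=U_\nu .
\end{equation}
The factor $\Omega_\nu-\omega_j$ is nonzero at $\delta=0$ unless $\nu=e_j$, and $y_{j,e_j}=\sqrt{r_j}+O(\delta)$.

Call a series \emph{graded} if its $\nu$-th Fourier coefficient is $O(\delta^{|\nu|})$ for all $\nu$. Graded series form an algebra. If $\chi$ is graded modulo $\delta^k$, so are $U$ and $\bar U$. Then $\delta y_j$ is graded modulo $\delta^{k+1}$, and by \eqref{eq:cons} so is $\chi$. This proves the first claim by induction.

Let $L$ be the sum over $\nu$ of the terms of order exactly $\delta^{|\nu|}e^{i\nu\cdot\theta}$ in $i\chi$. The corresponding part of $\delta y_j$ is $\delta\zeta_j$. Put $a_j=-\frac i2\delta\bar\zeta_j$ and $b_j=-\frac i2\delta\zeta_j$. By \eqref{eq:cons}, $L$ is the series in $a,b$ without constant term which solves
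\[
-(\omega\cdot\partial_\theta)^2L=\Big(\sum_ka_k\Big)e^{L}+\Big(\sum_kb_k\Big)e^{-L}
\]
modulo the products $a_kb_k$. Its coefficients belong to $\mathbb Q(\omega)$. Let $L^0$ be its value at $b=0$, and let $[\,\cdot\,]_m$ denote the coefficient of $a^m$. Then
\[
(m\cdot\omega)^2[L^0]_m=\Big[\Big(\sum_ka_k\Big)e^{L^0}\Big]_m .
\]
By induction $[L^0]_m>0$ for $m\ne0$, so $[e^{L^0}]_m>0$. This treats $\nu=-m$.

Next set $a_j=0$, so that $L^0$ does not depend on $\omega_j$, and let $L^1(a)$ be the coefficient of $b_j$ in $L$. For $m_j=0$,
\[
(\omega_j-m\cdot\omega)^2[L^1]_m=\Big[\Big(\sum_ka_k\Big)e^{L^0}L^1+e^{-L^0}\Big]_m .
\]
We have $\omega_j^2[L^1]_0=1$. By induction each $\omega_j^2[L^1]_m$ has a positive limit as $\omega_j\to0$, the other frequencies being fixed and positive. Hence the rational function $[e^{L^0}L^1]_m$, which is the coefficient of $b_ja^m$ in $e^L$, is not identically zero. By algebraic independence it is nonzero at our $\omega$. This proves \eqref{eq:side}.

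\medskip\noindent\textit{Step 4: averaging.}
At $\delta=0$, the manifold $\{W_l=1/l\text{ for all }l\}$ attracts exponentially and $(P,z)$ undergoes a rotation. Apply (R) over a large ball to eliminate $W$. The reduced initial point differs from the original $(P,z)$ by $o(1)$. The Taylor coefficients of $W_l$ are polynomials, since each solves an equation $(l+\omega\cdot\partial_\theta)w=\text{polynomial}$.

The reduced field is $D+E+O(\delta^{2q+2})$. Here $E$ comes from the terms omitted in Step 2, and $E=O(\delta^{q-2n})=O(\delta^{2n+1})$. We remove the dependence on $\theta$ up to $O(\delta^{2q+2})$ by the usual changes of variables $\mathrm{id}+\delta^kS_k$ in $(P,r,\theta)$, with $k\ge2n+1$ and $S_k$ a trigonometric polynomial of zero mean. The brackets $[D,S_k]$ have zero mean because $D$ does not depend on $\theta$. All other corrections are $O(\delta^{4n+2})=O(\delta^{q+1})$. The resulting field is therefore $D+\langle E\rangle+O(\delta^{q+1})$, where $\langle\cdot\rangle$ is the mean in $\theta$.

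To compute $\langle E\rangle$, note that a Hamiltonian $\mathcal H$ gives $\dot r=2\partial_\theta\mathcal H$. The field $\partial_P$ of the coordinates $(\phi,P,z)$ has Hamiltonian $-\phi=-\psi-\chi$, so its $r$-component is $-2\partial_\theta\chi$. From \eqref{eq:zP} we obtain the averaged equations
\begin{equation}\label{eq:avg}
\begin{aligned}
\delta^{-q}\dot r&=-2\Gamma r-2\langle F\,\partial_\theta\chi\rangle+O(\delta),\\
\delta^{-q}\dot P&=\langle F\rangle+\Gamma\sum_j(r_j+\omega_j^{-2})+O(\delta).
\end{aligned}
\end{equation}
Now $(\frac{\rmd}{\rmd t}+l)(e^{i\phi}W_l)=e^{i\phi}$ and $\frac{\rmd}{\rmd t}=D+O(\delta^{2n+1})$. So $UW_l$ has the Fourier coefficients $U_\nu/(l+i\Omega_\nu)$ modulo $\delta^{2n+1}$. Put $G(x)=\sum_lC_l/(l+ix)$. Since $C_l=O(\delta^{-2n})$,
\[
F=\re\Big(\bar U\sum_\nu G(\Omega_\nu)U_\nu e^{i\nu\cdot\theta}\Big)+O(\delta).
\]
We have $U\partial_\theta\chi=-i\partial_\theta U$. Parseval's identity and \eqref{eq:side} yield
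\begin{equation}\label{eq:MR}
\langle F\rangle=\sum_{|\nu|\le n}\re G(\Omega_\nu)\,|U_\nu|^2+O(\delta),\qquad
\langle F\partial_\theta\chi\rangle=\sum_{|\nu|\le n}\re G(\Omega_\nu)\,|U_\nu|^2\,\nu+O(\delta).
\end{equation}

\medskip\noindent\textit{Step 5: choice of the $C_l$.}
The span of the functions $1/(l+ix)$, $l\le l_0$, consists of all polynomials of degree less than $l_0$ divided by $\prod_l(l+ix)$. For large $l_0$, Hermite interpolation gives the following elements of this span. The function $G_0$ satisfies $G_0(x)=x+O(x^2)$ at $0$. For $\nu\in S$, the function $G_\nu$ equals $1$ at $\nu\cdot\omega$ and has a zero of order at least $2n+1$ at every other point $\nu'\cdot\omega$ with $|\nu'|\le n$. Define the $C_l$ by
\[
G=-\Gamma\delta^{-1}G_0+\sum_{\nu\in S}\frac{t_\nu}{\kappa_\nu}\,\delta^{-2|\nu|}G_\nu .
\]
By \eqref{eq:freq}, \eqref{eq:side} and \eqref{eq:MR}, the right-hand side of \eqref{eq:avg} is, up to $O(\delta)$, the field \eqref{eq:poly} together with
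\[
\dot P=-\Gamma P+f(r)
\]
for some polynomial $f$.

Let $\cN$ be the manifold of Lemma~\ref{lem:poly}. Since $\Gamma$ exceeds its tangential rate, the graph over $\cN$ of $r\mapsto\int_0^\infty e^{-\Gamma s}f(r(-s))\,\rmd s$ is $C^1$, invariant and normally attracting. So the limit system realizes $X$ from $(P,r)=(0,r^0)$ with speed $1$. Lemma~\ref{lem:avg} and (R) complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mod}}
Start from the system of Lemma~\ref{lem:second}, with parameters $\mu_l,c_l$.

\medskip\noindent\textit{Step 1: a distant stable equilibrium.}
Add a mode $Y_*$ with $\mu_*=-L$ and $c_*=\eps(1-i)L$. As $L\to\infty$ the fast variable $LY_*$ relaxes to $1$, and the reduced system is the old one with $\eps$ added to $\dot\Omega$. Fix $\eps>0$ small. By (P) and (R) the new system is admissible for all large $L$.

Equilibria have $Y_l=1/(i\Omega-\mu_l)$. For $\Omega=Lx$ with $x$ near $1$, the remaining equation is
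\[
\eps\,\frac{1-x}{1+x^2}+O(1/L)=0,
\]
which has a root $x=1+O(1/L)$. An eigenvalue $\sigma$ of the linearization with $\re\sigma\ge0$ would satisfy
\[
\sigma=\frac12\sum_l\Big(\frac{-ic_lY_l}{\sigma-\mu_l+i\Omega}+\frac{i\,\overline{c_lY_l}}{\sigma-\bar\mu_l-i\Omega}\Big),
\]
the sum including the new mode. Every term is $O(1/L)$, so $\sigma=O(1/L)$. The old modes then contribute $O(L^{-2})$ and the new one $-\eps/(2L)+O(L^{-2})$. This contradicts $\re\sigma\ge0$ for large $L$. We fix such an $L$.

\medskip\noindent\textit{Step 2: passage to first order.}
Write this system as \eqref{eq:Y} with $\dot\Omega=F(Y)$. Add a mode $Y_0$ with $\mu_0=-\kappa$ and use instead the first order closure
\[
\Omega=\re(i\kappa^2Y_0)+F(Y)/\kappa .
\]
Write $\kappa Y_0=a-iB/\kappa$ with $a,B$ real. Then $\Omega=B+F/\kappa$ and
\[
\dot a=\kappa(1-a)-\Omega B/\kappa,\qquad\dot B=\kappa(a-1)B+aF .
\]
The variable $\tilde B=Be^{a-1}$ satisfies $\dot{\tilde B}=e^{a-1}(aF-\Omega B^2/\kappa)$ and starts from $0$. This is a slow--fast system with the single fast variable $a$, which relaxes to $1$. Its limit as $\kappa\to\infty$ is the second order system, with $\Omega=\tilde B$. By (R) and (P), admissibility and the stable equilibrium persist for large $\kappa$. \qed

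\section{Proof of Theorem~\ref{th:real}}\label{sec:real}

Write $h_0(t)=c\cdot e^{tA}b$ and rescale time so that the cycle $\gamma$ has period $2\pi$. Its asymptotic phase $\Theta$ is smooth on the basin \cite{Guck}, and satisfies $\Theta(\gamma(t))=t$ and $\dot\Theta=1$. Put
\[
q(t)=\nabla\Theta(\gamma(t)),\qquad Q(t)=\big(q(t)\cdot b\big)\,\Phi'(c\cdot\gamma(t)).
\]
Let $Q_k$ and $\Lambda_k$ be the Fourier coefficients of $Q$ and $\lambda^0$.

\medskip\noindent\textit{Step 1: there is $k\ge1$ with $Q_{-k}\Lambda_k\ne0$.}
The function $q$ solves the adjoint variational equation, and $q\cdot\dot\gamma=1$. The periodic function $w(t)=\int_0^\infty se^{sA}b\,\dot\lambda^0_{t-s}\,\rmd s$ solves $\dot w=Aw+\dot\gamma$. Hence $\frac{\rmd}{\rmd t}(q\cdot w)=1-Q\;c\cdot w$, and the mean of $Q\;c\cdot w$ is $1$. The $k$-th Fourier coefficient of $c\cdot w$ is a multiple of $k\Lambda_k$, and the claim follows.

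Let $\mu_l,c_l,v$ be given by Proposition~\ref{prop:mod}. Set
\[
\tilde c_l=\frac{c_l}{kQ_{-k}\Lambda_k},\qquad\varsigma=kQ_0\Lambda_0,\qquad C=1+\sum_l|\tilde c_l| .
\]

\medskip\noindent\textit{Step 2: an envelope.}
To keep $h<h_0$ we shall subtract a positive envelope $K$ from the kernel. It shifts the frequency during the transient, so we must check that the orbit still reaches the attractor. We claim that, for suitable $T$, $L\ge0$ and arbitrarily large $m$, the function
\[
K(s)=Ce^{-\Gamma vs}+L\,g_{m,m/T}(s)
\]
has the following property: the solution of \eqref{eq:Y} with $Y(0)=0$ and
\begin{equation}\label{eq:chirp}
\Omega(s)=\re\sum_lc_lY_l(s)+\varsigma\int_s^\infty K
\end{equation}
converges to the manifold $\cN$ of Proposition~\ref{prop:mod}.

If $\varsigma=0$ there is nothing to prove. Otherwise, by (T), there are $\rho,T>0$ such that, when $L=0$, every solution with $|Y(T)|\le\rho$ converges to $\cN$. Replace first $\int_s^\infty g_{m,m/T}$ by $\mathbf 1_{s<T}$. On $[0,T]$ we then have $\Omega=\varsigma L+\Omega'$ with $|\Omega'|\le C'(1+|Y|)$, and $\tilde Y_l=Y_l+i/(\varsigma L)$ solves
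\[
\dot{\tilde Y}_l=(\mu_l-i\Omega)\tilde Y_l-\frac{i\mu_l+\Omega'}{\varsigma L}.
\]
Since $\re\mu_l<0$, Gr\"onwall's lemma gives $Y(T)=O(1/L)$. Fix $L$ so that $|Y(T)|<\rho$. As $m\to\infty$, the function $s\mapsto\int_s^\infty g_{m,m/T}$ tends to $\mathbf 1_{s<T}$ in $L^1(\R_+)$ and uniformly on $[T+1,\infty)$. Continuous dependence on a bounded time interval, followed by (T), proves the claim. We take $m/T\ge\Gamma v$. Then $K(s)=c'\cdot e^{sA'}b'$, where the eigenvalues of $A'$ are at most $-\Gamma v$.

\medskip\noindent\textit{Step 3: the kernel.}
Let $\tilde\mu_l=\mu_l-i\varsigma\|K\|_1$ and
\[
h(t)=h_0(t)+\eps^2\Big(\re\sum_l\tilde c_l\,e^{(ik+\eps\tilde\mu_l)t}-K(\eps t)\Big).
\]
By the choice of $C$ we have $h<h_0$, and $\|h-h_0\|_1=O(\eps)$. The state equation of $h$ is
\[
\dot u=Au+b\lambda,\qquad\dot y_l=(ik+\eps\tilde\mu_l)y_l+\eps\lambda,\qquad\dot R=\eps(A'R+b'\lambda),
\]
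where $\lambda=\Phi(c\cdot u+\eps I)$ and $I=\re\sum_l\tilde c_ly_l-c'\cdot R$. We start it from $(u_0,0,0)$.

While $u$ is in the basin of $\gamma$, put $Y_l=e^{-ik\Theta(u)}y_l/\Lambda_k$. At $\eps=0$ the variables $Y$ and $R$ are constant, and $u$ converges exponentially to $\gamma$. Apply (R) to the product of $\gamma$ with a large ball. Up to $O(\eps^2)$, the reduced system is
\[
\dot\Theta=1+\eps Q(\Theta)I,\qquad
\dot Y_l=\eps\Big(\big(\tilde\mu_l-ikQ(\Theta)I\big)Y_l+\frac{e^{-ik\Theta}\lambda^0_\Theta}{\Lambda_k}\Big),\qquad
\dot R=\eps(A'R+b'\lambda^0_\Theta).
\]
Its initial point has $(Y,R)=o(1)$.

The mean of $kQI$ over $\Theta$ is $\re\sum_lc_lY_l-kQ_0\,c'\cdot R$. In the time $s=\eps t$, the averaged equation for $R$ is linear, with an equilibrium $R_\infty$. Its solution from $0$ satisfies $kQ_0\,c'\cdot R(s)=\varsigma\int_0^sK$. By the choice of $\tilde\mu_l$, the averaged equation for $Y$ is then exactly \eqref{eq:Y} with \eqref{eq:chirp}. On $\{R=R_\infty\}$ it is the system of Proposition~\ref{prop:mod}.

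The manifold $\cN\times\{R_\infty\}$ is normally attracting, because $\Gamma v$ exceeds the tangential rate. By Step 2 it attracts the orbit of the origin. So the averaged system realizes $X$. Periodic averaging \cite{SVM} removes $\Theta$ from the reduced field up to $O(\eps^4)$. Lemma~\ref{lem:avg} with $q=1$ and (R) now give (a).

On the reduced manifold $\lambda=\lambda^0_\Theta+O(\eps)$ and $\dot\Theta=1+O(\eps)$, which gives (b). Finally, the return map to $\{\Theta=0\}$ is $\mathrm{id}+2\pi\eps\bar f+O(\eps^2)$ in $C^1$, where $\bar f$ is the averaged field. The stable equilibrium of $\bar f$ thus gives a stable cycle, which is (c). \qed

\section{Proofs concerning the phase transition}\label{sec:trans}

In this section $\Psi(w)=\Phi(-Jw)$ and $\tau=\tau(J)=-\Psi'(\ell)$.

\subsection{Proof of Proposition~\ref{prop:Erlang}}
Take $\alpha=1$ and $h_0=-Jg_{m,1}$. The state equation is
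\[
\dot w_1=\Psi(w_m)-w_1,\qquad\dot w_j=w_{j-1}-w_j\quad(2\le j\le m).
\]
Let $w$ be the solution with $w(0)=0$. It stays in $[0,\Phi(0)]^m$. Derivatives and differences of solutions satisfy a linear system
\begin{equation}\label{eq:lin}
\dot z_1=-a(t)z_m-z_1,\qquad\dot z_j=z_{j-1}-z_j,\qquad a(t)>0.
\end{equation}
Let $\cC$ be the closed cone of vectors with at most one sign change, zeros being ignored. A vector is interior to $\cC$ if it has at most one sign change whatever signs are given to its zeros. Such a vector has at most one zero coordinate. We use three known facts.
\begin{enumerate}[label=(\roman*)]
\item The evolution of \eqref{eq:lin} over a positive time maps $\cC\setminus\{0\}$ into $\operatorname{int}\cC$ \cite{MPS,WM}.
\item A linear map with this property has an invariant splitting $\R^m=E\oplus E'$ with $\dim E=2$, $E\setminus\{0\}\subset\operatorname{int}\cC$ and $E'\cap\cC=\{0\}$. Its eigenvalues on $E$ are strictly larger in modulus than those on $E'$ \cite{FO}.
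\item If the $\omega$-limit set of $w$ contains no equilibrium, it is a periodic orbit \cite{MPS}.
\end{enumerate}

\medskip\noindent\textit{Step 1: $w$ converges to a periodic orbit} (compare \cite{KGM}).
The vector $z=w-(\ell,\dots,\ell)$ stays in $\cC\setminus\{0\}$. Let $\rho=\tau^{1/m}e^{i\pi/m}$ and $\Lambda(z)=\sum_j\rho^jz_j$. This functional does not vanish on $\cC\setminus\{0\}$, because the numbers $\pm\sin(\pi(j-j_0-\frac12)/m)$ can match the signs of the $z_j$. Hence $|z|\le C|\Lambda(z)|$ on $\cC$. We compute
\[
\dot\Lambda=(\rho-1)\Lambda+\rho(\tau-a)z_m .
\]
Here $a\to\tau$ as $z\to0$, and $\re\rho>1$ by \eqref{eq:unstable}. So $|\Lambda|$ increases when it is small, and $w$ stays away from the equilibrium. By (iii) it converges to a nonconstant periodic orbit $\gamma$.

Since $\dot w(0)\in\cC$, we have $\dot\gamma\in\cC$. Apply (ii) to the monodromy. Its eigenvector $\dot\gamma(0)$ must lie in $E$. So the multipliers on $E'$ have modulus less than $1$. The other multiplier $\mu$ on $E$ is positive: the images of $E$ along the orbit all project isomorphically onto the last two coordinates, so orientation is preserved. If $\mu<1$ we are done.

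Suppose $\mu\ge1$. If $w$ converged exponentially, it would lie on the strong stable fiber of some $\gamma(t_0)$, whose tangent space is the corresponding $E'$. But $w(0)-\gamma(t_0)$ has negative coordinates, so $w(t)-\gamma(t+t_0)\in\cC\setminus\{0\}$ for all $t\ge0$. This contradicts $E'\cap\cC=\{0\}$. So the convergence is not exponential. In particular $\gamma$ is not hyperbolic, and $\mu=1$.

\medskip\noindent\textit{Step 2: the kernel unfolds the degeneracy.}
Let $q\ne0$ be the periodic adjoint solution such that $q(0)$ annihilates $\dot\gamma(0)$ and $E'$. Reversing time and the order of the indices turns the adjoint equation into a system \eqref{eq:lin}. By (ii), $q(t)\in\operatorname{int}\cC$ for all $t$.

For $s>0$ we have $w(s)-w(0)\in\cC$, hence $\gamma(t+s)-\gamma(t)\in\cC$ for all $t$. By (i) this vector is zero or interior. So $(\gamma_m,\dot\gamma_m)=(\gamma_m,\gamma_{m-1}-\gamma_m)$ is a regular simple closed curve. Its tangent is vertical exactly at the zeros of $\dot\gamma_m$, and always crosses the vertical clockwise. By the theorem of turning tangents, $\dot\gamma_m$ has exactly two zeros per period.

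Inside $\operatorname{int}\cC$ the zeros of the coordinates are simple and occur one at a time. For both $\dot\gamma$ and $q$, the sign change enters at the first index and travels to the last. So their sign patterns run through the same $2m$ patterns in the same cyclic order. The two patterns never coincide, because $q\cdot\dot\gamma=0$. They therefore make the same number of turns per period, and $Q:=q_1\Phi'(-J\gamma_m)$ has exactly two sign changes per period.

A periodic function with two sign changes has the sign of a trigonometric polynomial of degree one. Its Fourier coefficients of orders $0$ and $1$ thus cannot both vanish. Apply this to $Q$, and to the derivative of the positive function $\lambda^0=\Psi(\gamma_m)$. Both coefficients of $\lambda^0$ are nonzero, so $r\mapsto\oint Q(t)\lambda^0_{t-r}\,\rmd t$ is not identically zero. By injectivity of the Laplace transform there is $\beta>0$ with
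\begin{equation}\label{eq:Mel}
\int_0^\infty e^{-\beta r}h_0(r)\oint Q(t)\lambda^0_{t-r}\,\rmd t\,\rmd r\ne0 .
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.}
Consider the nonpositive Markovian kernels $h_0(t)(1+se^{-\beta t})$, $|s|<1$. At $s=0$ the additional state variables are stable and do not act on $w$. The Poincar\'e map therefore has a one-dimensional center manifold, on which it is an increasing map $x\mapsto x+\Delta(x,s)$. By the variational formula, $\partial_s\Delta(0,0)$ is a nonzero multiple of \eqref{eq:Mel}. So the zero set of $\Delta$ is locally a $C^1$ graph over $x$. By Sard's theorem, for almost every small $s$ all zeros of $\Delta(\cdot,s)$ are simple.

At $s=0$ the orbit of the origin eventually lies on the stable fiber of a small $x_0$ whose iterates tend to $0$. By Step 1, $x_0\ne0$. We may assume $x_0>0$, so that $\Delta(x_0,0)<0$. Choose a small $s$ with simple zeros and $\Delta(0,s)>0$. The orbit of the origin now reaches the fiber of a point near $x_0$. The iterates of this point decrease to a zero of $\Delta(\cdot,s)$, at which $\partial_x\Delta<0$. This zero corresponds to a stable cycle. \qed

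\subsection{Proof of Theorem~\ref{th:generic}}
The last assertion follows from Proposition~\ref{prop:Erlang}. Fix $M,X,\eta$. By Theorem~\ref{th:real}, every element of $\mathcal O$ is a limit of Markovian kernels $h<0$ whose state equation realizes $X$ with precision $\eta$. By item (c) these kernels belong to $\mathcal O$.

For such an $h=c\cdot e^{tA}b$, put $u^p=(\pi|_\cN)^{-1}(p,0)$ and $\xi^p_t=c\cdot e^{tA}u^p$. Let $\lambda$ solve \eqref{eq:NRE} with source $\xi^p$ and another kernel $h'\le0$. The filtered solution \eqref{eq:filter} satisfies
\[
\dot u=Au+b\,\Phi\big(c\cdot u+(h'-h)*\lambda\big),\qquad
|(h'-h)*\lambda|\le\|h'-h\|_1\,\Phi\big(\sup_p\|\xi^p\|_\infty\big).
\]
By (T), if $\|h'-h\|_1$ is small, $u$ stays in an arbitrarily small neighborhood of $\cN$. The inequality in Definition~\ref{def:real} is strict, so $h'$ simulates $X$ with precision $\eta$.

The kernels that simulate $X$ with precision $\eta$ thus contain an open subset of $\{h\le0\}$ whose trace on $\mathcal O$ is dense. There are countably many closed manifolds up to diffeomorphism, and the smooth vector fields on each are separable in the uniform norm. Baire's theorem in the complete space $\mathcal O$ concludes the proof. \qed

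\subsection{Proof of Proposition~\ref{prop:chaos}}
Let $X$ be the suspension field of the automorphism $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\R^2/\mathbb Z^2$. By the previous proof, it is enough to show that a kernel which simulates $X$ with small precision $\eta$ is chaotic.

Let $e$ be a unit eigenvector of $B$ for its eigenvalue $\Lambda\in(2,3)$. Start from the points $\sigma e$, $\sigma\in[0,1]$, of the base torus. The path $p_t$ returns transversally to this torus, for the $k$-th time before time $2k/v$. The return points have lifts $x_k(\sigma)\in\R^2$, continuous in $\sigma$, with $x_0=\sigma e$ and $|x_{k+1}-Bx_k|\le C\eta$. For small $\eta$ this gives $e\cdot(x_k(1)-x_k(0))\ge\Lambda^k/2$. By the intermediate value theorem there are at least $\Lambda^k/2$ parameters whose points $x_k$ are pairwise at distance at least $1$. For any fixed integer $L$, a proportion at least $1/L$ of them lie in one interval of length $1/L$.

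Take two of these, with $L>20$. At the first $j\le k$ for which the points $x_j$ are at distance at least $1/20$, this distance is at most $1/5$. It is then also their distance on the torus. By transversality the two paths $p_t$ are separated by a fixed amount at some time before $2(k+1)/v$. So are the two filtered solutions, since $\Pi$ is uniformly continuous on $\mathcal K$. But \eqref{eq:filter} gives
\[
|u^p_t-u^{p'}_t|\le C\Big(|u^p-u^{p'}|+\sup_{s\le t}|\lambda^{\xi^p}_s-\lambda^{\xi^{p'}}_s|\Big).
\]
If $L$ is large, the intensities are therefore $\eps$-separated, with $\eps>0$ independent of $k$. \qed

\subsection{Proof of Theorem~\ref{th:main}(a)}
Write $\limsup\lambda_t=\ell+a$ and $\liminf\lambda_t=\ell-b$. Equation \eqref{eq:NRE} gives
\[
a\le\Psi(\ell-b)-\ell,\qquad b\le\ell-\Psi(\ell+a).
\]
Since $a+b\ge0$, either $a=b=0$ or both are positive. Suppose the latter. By strict convexity and $\tau\le1$, there is $\sigma$ with $|\Psi'(\ell+x)|^{-1/2}>1+\sigma x$ for $x\ne0$. Assume $\sigma\ge0$, the other case being symmetric. Integration gives $b<a/(1+\sigma a)$, so $\sigma b<1$, and then $a<b/(1-\sigma b)$. These inequalities say that $1/b-1/a$ is both larger and smaller than $\sigma$, a contradiction. \qed

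\appendix

\section{Proof of Theorem~\ref{th:Hawkes}}\label{app:Hawkes}
Let $f$ be the field in \eqref{eq:state}. We have $\rmd u^N_t=f(u^N_t)\,\rmd t+b\,\rmd\mathcal M_t$, where $\mathcal M_t=\frac1N\sum_jZ^{j,N}_t-\int_0^t\lambda_{N,s}\,\rmd s$. This martingale has jumps $1/N$. Since $h<0$, its bracket grows at rate at most $\Phi(0)/N$. For fixed $\eps>0$, Bernstein's inequality gives $c_\eps>0$ such that, for all integers $k\ge0$,
\[
\mathbb P\Big(\sup_{s\le2}|\mathcal M_{k+s}-\mathcal M_k|>\eps\Big)\le2e^{-c_\eps N}.
\]
Take $c=c_\eps/3$. For large $N$, with probability at least $1-e^{-cN}$, none of these events occurs for $k\le2e^{cN}$. If $\eps$ is small, (T) then keeps $u^N$ in an arbitrarily small neighborhood of $\cN$ from some time $T_0$ on. By Gr\"onwall's lemma, on each interval of length $1/v$ the process is arbitrarily close to an orbit in $\cN$. Along such an orbit $|v^{-1}\dot p-X(p)|\le\eta'$ for a fixed $\eta'<\eta$. A second application of Gr\"onwall's lemma, on $M$, gives the result. \qed

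\section{Auxiliary results}\label{app:aux}

\subsection{Invariant manifolds}
Properties (P) and (R) are the theorems of Fenichel \cite{F71,F74,F79} and Hirsch, Pugh and Shub \cite{HPS}, in the form used above.

\medskip\noindent\textbf{(P) Persistence.}
A normally attracting manifold $\cN$ has a neighborhood $\mathcal V$ with the following property. Every field sufficiently $C^1$-close to the given one has a normally attracting manifold $C^1$-close to $\cN$, which attracts $\mathcal V$ and is the maximal invariant set in $\mathcal V$. Consequently, realizing $X$ with a given precision and speed is an open condition on the initial point and on the field, for $C^1$ convergence on compact sets. The perturbed orbits stay in a fixed compact set.

\medskip\noindent\textbf{(R) Reduction.}
Let $f_\eps$ be a smooth family of fields. Let $\mathcal S$ be a smooth compact manifold with boundary, invariant under $f_0$, on which $f_0$ acts by isometries and whose normal bundle is exponentially contracted. For every $r$ and all small $\eps$ there is a locally invariant graph $\mathcal S_\eps$ over $\mathcal S$, jointly $C^r$ in the point and in $\eps$, whose normal contraction rate is bounded below. Suppose that the $f_0$-orbit of $u_0$ is asymptotic to that of an interior point $u_*\in\mathcal S$. Then its $f_\eps$-orbit approaches exponentially the orbit of some $u_\eps\in\mathcal S_\eps$, with $u_\eps\to u_*$, as long as the latter stays away from the boundary. Consequently, if the reduced system realizes $X$ from $u_\eps$ within a fixed compact part of the interior, with a speed tending to $0$, then for small $\eps$ the full system realizes $X$ from $u_0$.

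\medskip\noindent\textbf{(T) Trapping.}
Let $\cN$ be a normally attracting manifold of $f$, $\mathcal V$ a neighborhood of $\cN$, and $\mathcal B$ a compact subset of the basin. There are $T_0,\eps_0>0$ such that the following holds. If $u_t=u_0+\int_0^tf(u_s)\,\rmd s+E_t$, with $u_0\in\mathcal B$ and $E_0=0$, then $u_t\in\mathcal V$ for $t\ge T_0$, as long as the increments of $E$ over intervals of length at most $1$ are bounded by $\eps_0$. One can take $T_0=0$ if $\mathcal B=\cN$. If these increments also tend to $0$, then $u_t$ converges to $\cN$.

To see this, choose a small $\rho$ and a time $T$ at which the flow maps $\mathcal B$ and the $\rho$-neighborhood of $\cN$ into the $\rho/2$-neighborhood. Then apply Gr\"onwall's lemma on successive intervals of length $T$. The last assertion follows by shrinking $\mathcal V$.

\subsection{Adding fast angles}
\begin{lemma}\label{lem:avg}
Let $\dot I=f(I)$, started from $I_0$, realize $X$ with precision $\eta$ and speed $v$. Let $q\ge1$ be an integer and consider, for $\theta\in(\R/2\pi\mathbb Z)^k$,
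\[
\dot I=\delta^qf(I)+\delta^{q+1}f_\delta(I)+\delta^{2q+2}R_\delta(I,\theta),\qquad
\dot\theta=\omega_\delta(I)+\delta^{2q+2}R'_\delta(I,\theta),
\]
where $f_\delta,\omega_\delta,R_\delta,R'_\delta$ are bounded in $C^1$, uniformly in $\delta$, for $I$ in a neighborhood of $\cN$ and of the orbit of $I_0$. Let $I_\delta\to I_0$. If $1/\delta$ is a large integer, this system, started from any point $(I_\delta,\theta)$, realizes $X$ with precision $\eta$ and speed $\delta^qv$.
\end{lemma}

\begin{proof}
Lift the system by the finite covering $\theta=\delta^{-q-1}\theta'$ of the torus, and use the time $\delta^qt$. In the variables $(I,\theta')$ the field is $(f(I),0)+O(\delta)$ in $C^1$. The limit has the normally attracting manifold $\cN\times(\R/2\pi\mathbb Z)^k$. By (P), the lifted system realizes $X$ through the map $\pi\times\mathrm{id}$. Its manifold is the maximal invariant set in a product neighborhood, so it is invariant under the deck transformations. It therefore descends to the original system, with the flat torus $\T\times(\R/2\pi\delta^{q+1}\mathbb Z)^k$.
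\end{proof}

\begin{thebibliography}{99}

\bibitem{Allwright} D.~J. Allwright. A global stability criterion for simple control loops. \emph{J. Math. Biol.}, 4:363--373, 1977.

\bibitem{BD} C.~Bonatti and L.~J. D\'iaz. On maximal transitive sets of generic diffeomorphisms. \emph{Publ. Math. IH\'ES}, 96:171--197, 2003.

\bibitem{CL} Y.-S. Choi and V.~G. LeBlanc. Toroidal normal forms for bifurcations in retarded functional differential equations I. \emph{J. Differential Equations}, 227:166--203, 2006.

\bibitem{DFH} S.~Delattre, N.~Fournier, and M.~Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.}, 26:216--261, 2016.

\bibitem{DiLo} S.~Ditlevsen and E.~L\"ocherbach. Multi-class oscillating systems of interacting neurons. \emph{Stochastic Process. Appl.}, 127:1840--1869, 2017.

\bibitem{DL} C.~Duval and E.~Lu\c con. Local stability and rates of convergence to equilibrium for the Nonlinear Renewal Equation; applications to Hawkes processes. arXiv:2512.14214, 2025.

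\bibitem{FM} T.~Faria and L.~T. Magalh\~aes. Realisation of ordinary differential equations by retarded functional differential equations in neighbourhoods of equilibrium points. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 125:759--776, 1995.

\bibitem{F71} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem{F74} N.~Fenichel. Asymptotic stability with rate conditions. \emph{Indiana Univ. Math. J.}, 23:1109--1137, 1974.

\bibitem{F79} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

\bibitem{FO} G.~Fusco and W.~M. Oliva. A Perron theorem for the existence of invariant subspaces. \emph{Ann. Mat. Pura Appl.}, 160:63--76, 1991.

\bibitem{Guck} J.~Guckenheimer. Isochrons and phaseless sets. \emph{J. Math. Biol.}, 1:259--273, 1975.

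\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem{KGM} R.~Katz, G.~Giordano, and M.~Margaliot. Instability of equilibrium and convergence to periodic orbits in strongly 2-cooperative systems. arXiv:2503.09155, 2025.

\bibitem{Londen} S.-O. Londen. On the asymptotic behavior of the bounded solutions of a nonlinear Volterra equation. \emph{SIAM J. Math. Anal.}, 5:849--875, 1974.

\bibitem{MPS} J.~Mallet-Paret and H.~L. Smith. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. \emph{J. Dynam. Differential Equations}, 2:367--421, 1990.

\bibitem{MR} J.~M. Manley and H.~E. Rowe. Some general properties of nonlinear elements. Part I: General energy relations. \emph{Proc. IRE}, 44:904--913, 1956.

\bibitem{Polacik} P.~Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations}, 119:24--53, 1995.

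\bibitem{SVM} J.~A. Sanders, F.~Verhulst, and J.~Murdock. \emph{Averaging Methods in Nonlinear Dynamical Systems}. Springer, second edition, 2007.

\bibitem{Singer} D.~Singer. Stable orbits and bifurcation of maps of the interval. \emph{SIAM J. Appl. Math.}, 35:260--267, 1978.

\bibitem{Smale} S.~Smale. On the differential equations of species in competition. \emph{J. Math. Biol.}, 3:5--7, 1976.

\bibitem{Vakulenko} S.~A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations}, 5:1139--1178, 2000.

\bibitem{WM} E.~Weiss and M.~Margaliot. A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincar\'e--Bendixson property. \emph{Automatica}, 123:109358, 2021.

\end{thebibliography}
\end{document}
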